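# Time-periodic Navier–Stokes flow around a body in arbitrary periodic rigid motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rigid body moves through a viscous fluid with time-periodic translational and angular velocities, whose directions are arbitrary. For small data we construct a strong periodic flow with pointwise wake decay, identify its leading term, and prove that it is unique among weak solutions satisfying the energy inequality. For data of any size we construct a periodic suitable weak solution. If the body has nonzero net drift, every such solution has wake decay and an Oseen leading term.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^3$ be the connected exterior of a bounded $C^2$ body contained in $B_{R_0/2}$, where $R_0\ge1$, and let $\Omega_R=\Omega\cap B_R$. Let $\xi(t)$, $\omega(t)$ and $b=\operatorname{div}\mathcal B$, with $\mathcal B$ a tensor field, all be $T$-periodic. Put
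$$V=\xi+\omega\times x,\qquad \mathcal Du=\partial_tu-V\cdot\nabla u+\omega\times u .$$
We study $T$-periodic solutions, vanishing at infinity, of
$$\mathcal Du+u\cdot\nabla u=\Delta u-\nabla p+b,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u=V\ \text{ on }\partial\Omega. \tag{1}$$

### 1.1. Known results

Galdi and Silvestre [GS] constructed weak solutions, and strong solutions for small data, without uniqueness or pointwise decay.

**Small data.** Galdi [G1] proved existence, uniqueness and wake decay when $\omega$ is constant and parallel to $\xi(t)$. In [G2] he allowed time-dependent $\omega$, provided that $\xi\equiv0$ or that $\xi,\omega$ are parallel to one fixed direction. He stated there his belief that this hypothesis cannot be removed in a class with pointwise decay.

For $b=0$ and general small $\xi,\omega$, Hishida [H] constructed a solution that is unique among small $L^\infty L^{3,\infty}$ solutions. He proved pointwise decay when, in the notation below, $\zeta=0$ or $\omega(t)\parallel\zeta$ for all $t$. Eiter and Shibata [ESh] treated small periodic oscillations of the boundary of a translating body.

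Landau solutions are known to give the leading term for a body at rest [KS, KMT] or in steady rotation [FH]. See [A] for critical forces.

**Large data.** For steady flows with nonzero drift, wake decay is due to Babenko [B] (see also [G3]) and, with rotation, to Galdi and Kyed [GK1]. The periodic results [GK2, E, EG, ESi] concern constant translation without rotation. They assume additional regularity, such as a Serrin condition, which weak solutions are not known to have.

### 1.2. Drift and weights

Define the orientation $Q(t)\in SO(3)$ and the position $X(t)$ of the body by
$$Q'a=Q(\omega\times a)\quad(a\in\mathbb R^3),\qquad Q(0)=\mathrm{Id},\qquad X(t)=\int_0^tQ\xi .$$
The inertial coordinate is $y=\Phi_t(x)=X(t)+Q(t)x$. Let $\Pi$ be the orthogonal projection onto $\ker(Q(T)-\mathrm{Id})$. The *drift* and the *wake weight* are
$$\zeta=T^{-1}\Pi X(T),\qquad w(x,t)=(1+|x|)\big(1+|\zeta||x|+\zeta\cdot Q(t)x\big).$$
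Lemma 1 shows that $\zeta=\lim_{t\to\infty}X(t)/t$. In general $\zeta$ is not the mean of $\xi$. For example, $\xi=\epsilon\sin t\,e_1$ and $\omega=\epsilon\cos t\,e_3$ give $\zeta=(\epsilon^2/2+O(\epsilon^4))e_2$.

We also use weights attached to the trajectory:
$$W_j(y,t)=\int_0^\infty\rho(s)^{-j}ds,\qquad \rho(s)=\big(1+|y-X(t-s)|^2+s\big)^{1/2},\qquad W=W_3 .$$
Lemma 2 shows that $W\asymp1/w$.

Scalar functions are regarded as functions of either $(x,t)$ or $(y,t)$. For vectors and tensors we write $\hat u(y,t)=Qu(x,t)$ and $\hat G=QGQ^\top$, so that $\widehat{\mathcal Du}=\partial_t\hat u$. "Periodic" always means $T$-periodic in the variables $(x,t)$; the weights $w,W_j$ are periodic. The notation $L^sL^q$ refers to periodic functions, with norms taken over one period. Pointwise inequalities hold almost everywhere.

Our standing assumption is
$$\mu:=\|\xi\|_{W^{1,\infty}}+\|\omega\|_{W^{1,\infty}}+\|b\|_{L^\infty L^2}+\|\mathcal B/W_4\|_\infty<\infty .$$

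### 1.3. Weak solutions

Let
$$\mathcal V=\{v\in L^6(\Omega):\nabla v\in L^2,\ \operatorname{div}v=0,\ v|_{\partial\Omega}=0\},\qquad \mathcal E=L^2(\mathcal V)\cap L^\infty(L^2+L^6).$$
An *extension* is a field $\tilde u=\sum_{i=1}^3(\xi_i\phi_i+\omega_i\phi_{i+3})$. Here $\phi_i,\phi_{i+3}\in C_c^\infty(B_{R_0})$ are solenoidal and equal $e_i$ and $e_i\times x$ near the body. Put
$$f_*=b-\mathcal D\tilde u+\Delta\tilde u,\qquad [h]=\int_0^T\!\!\int_\Omega h,\qquad \beta(u_1,u_2,u_3)=[(u_1\cdot\nabla u_2)\cdot u_3].$$

A *weak solution* is a field $u=v+\tilde u$, with $v\in\mathcal E$, that satisfies (1) against solenoidal test fields. It satisfies the *energy inequality* if, for some extension,
$$[|\nabla v|^2]+\beta(u,\tilde u,v)\le\langle f_*,v\rangle:=[-\mathcal B:\nabla v+(\Delta\tilde u-\mathcal D\tilde u)\cdot v]. \tag{2}$$

By Lemma 3, every weak solution has $u\in L^{3/2}W^{2,9/8}(\Omega_R)$ and a pressure $p\in L^{3/2}W^{1,9/8}(\Omega_R)$ for every $R$. In particular $p\in L^{3/2}_{\rm loc}$. The solution is *suitable* if, for all $0\le\phi\in C_c^\infty(\Omega\times\mathbb R)$,
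$$2\iint|\nabla u|^2\phi\le\iint|u|^2(\partial_t\phi-V\cdot\nabla\phi+\Delta\phi)+(|u|^2+2p)\,u\cdot\nabla\phi+2\phi\, b\cdot u. \tag{3}$$
This is the usual local energy inequality for $\hat u$.

With $n$ the outer normal of $\Omega$, define
$$\sigma(t)=\int_{\partial\Omega}(\partial_nu-pn+\mathcal Bn),\qquad \mathbf F=\frac1T\,\Pi\int_0^TQ\sigma\,dt .$$
When $\mathcal B=0$, the vector $\mathbf F$ is the long-time mean force exerted by the body on the fluid.

Let $\Gamma(y,s)$ be the nonstationary Stokes tensor. Then $E_\zeta(z)=\int_0^\infty\Gamma(z+s\zeta,s)\,ds$ is the steady Oseen tensor, or the Stokeslet if $\zeta=0$.

### 1.4. Results

**Theorem 1 (data of any size).**

(a) *There is a suitable weak solution satisfying (2).*

(b) *Let $\zeta\ne0$ and $b\in L^3L^3$. For every suitable weak solution there are $C,R$ such that*
$$|u(x,t)|\le \frac{C}{w(x,t)}\qquad(|x|>R).$$

(c) *If in addition $|\mathcal B|\le Cw^{-2}$, then, as $|x|\to\infty$ and uniformly in $t$,*
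$$Q(t)u(x,t)=E_\zeta(Q(t)x)\,\mathbf F+O\big(w^{-3/2}\log|x|\big). \tag{4}$$

**Theorem 2 (small data, arbitrary motion).** *There are $\mu_0,C>0$, depending only on $\Omega$ and $T$, such that the following holds for $\mu\le\mu_0$.*

(a) *There is a periodic solution with*
$$\|u/W\|_\infty+\|\nabla u\|_{L^\infty L^2}+\|(\nabla^2u,\mathcal Du,\nabla p)\|_{L^2L^2}\le C\mu .$$
*In particular $w|u|$ is bounded.*

(b) *It is the only weak solution satisfying (2), and the only weak solution with $w|u|$ bounded.*

(c) *If $\zeta\neq0$ and $w^2\mathcal B$ is bounded, then (4) holds.*

(d) *Let $\zeta=0$ and $1<\alpha<2$. If $|x|^{1+\alpha}\mathcal B$ is bounded and $\mu\le\mu_1(\Omega,T,\alpha)$, then*
$$Q(t)u(x,t)=L_{\mathbf F}(Q(t)x)+O(|x|^{-\alpha}),$$
*where $L_{\mathbf F}$ is the Landau solution with point force $\mathbf F$.*

**What is new.** Theorem 2 removes every geometric condition on the periodic motion in [G1, G2, H]. Its uniqueness statement requires neither smallness nor pointwise decay of a competing solution that satisfies (2). When $\zeta\ne0$, Theorem 1 also removes smallness, with no unproved regularity assumption. To my knowledge this is new even for constant translation with periodic forcing.

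Seen from the body, the wake points in the periodically moving direction $-Q(t)^\top\zeta$. If $\mathbf F\neq0$, then (4) shows that the rate $|x|^{-1}$ is attained along it.

Under the hypotheses of [G1], $w$ is comparable to the weight used there and $w^{-2}\le C(T)W_4$. Thus the small data of [G1] are covered, and the two solutions coincide. I do not claim the extra bounds on $\partial_tu$ that [G1] obtains from smoother data and constant $\omega$. Nor do I obtain a decay rate for large data with $\zeta=0$, a case that contains the open decay problem for steady Leray solutions.

**Sources of the methods.** Majorization by parabolic Riesz potentials is used for the Navier–Stokes equations in [LR]. Lemma 2 uses Hedberg's truncation [He] and a "3G" inequality from the theory of Kato classes. Step 2 of Section 6 adapts Galdi's proof of Babenko's theorem [G3]. The proof of Theorem 2(d) follows the perturbation idea of [KS, KMT].

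## 2. Standard tools

Put $k_j(y,s)=(|y|^2+s)^{-j/2}$. The symbol $*$ denotes convolution in space.

**(T1)** $|\nabla^j\partial_s^l\Gamma|\le Ck_{3+j+2l}$ (Oseen; see [S, KMT]).

**(T2)** On an annulus, Bogovskii's right inverse $\mathrm{Bog}$ of the divergence is bounded from $W_0^{m,q}$ to $W_0^{m+1,q}$ and from $(W^{1,q'})^*$ to $L^q$, for $1<q<\infty$ ([G3, Ch. III], [GHH, Thm. 2.5]). Given $R\ge R_0$ and $\chi\in C_c^\infty(B_{2R})$ equal to $1$ near $\overline{B_R}$, put
$$Sv=\chi v-\mathrm{Bog}(v\cdot\nabla\chi)\qquad(v\in\mathcal V).$$
This field is solenoidal, equals $v$ in $\Omega_R$, and vanishes outside $B_{2R}$.

**(T3)** Steady Stokes flows with zero boundary values have local $W^{2,q}\times W^{1,q}$ regularity up to a $C^2$ boundary [G3, Ch. IV]. In a bounded $C^2$ domain, the Stokes problem with zero initial and boundary values and force $h$ satisfies $\|(\partial_tv,\nabla^2v,\nabla p)\|_{L^sL^q}\le C\|h\|_{L^sL^q}$ for $1<s,q<\infty$ [S, F].

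**(T4)** [CKN, Prop. 1] There are $\epsilon_*,C_*>0$ with the following property. If $(U,P)$ is a suitable weak solution in $B_1\times(-1,0)$ with force $f$, and $\|U\|_3+\|P\|_{3/2}+\|f\|_3\le\epsilon_*$, then $|U|\le C_*$ in $B_{1/2}\times(-\frac14,0)$. The condition $\operatorname{div}f=0$ in [CKN] is met by moving the gradient part of $1_{B_1}f$ into the pressure.

**(T5)** (Leray–Hopf; [GS, Lemma 2.2].) The extension can be chosen so that $|\int (v\cdot\nabla\tilde u)\cdot v|\le\frac12\|\nabla v\|_2^2$ for all $t$ and all $v\in\mathcal V$.

We use two more elementary facts.

*Splitting.* Let $u\in L^2L^6\cap L^\infty(L^2+L^6)$. Then $u1_{|u|>1}\in L^\infty L^2\cap L^2L^6$ and $u1_{|u|\le1}\in L^\infty(L^6\cap L^\infty)$. By interpolation,
$$u\in L^{10/3}_{\rm loc},\qquad u\in L^3(L^3+L^6),\qquad u\in L^6L^{18/7}+L^\infty L^\infty. \tag{5}$$
Hence $u\cdot\nabla v\in L^{3/2}(L^{9/8}+L^2)$ whenever $\nabla v\in L^2L^2$.

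*Comparison.* Let $\mathcal L$ be a positive integral operator of norm at most $\frac12$ on a Banach function space containing $Z$. Iteration gives
$$0\le Z\le h+\mathcal LZ\quad\Longrightarrow\quad Z\le\sum_{n\ge0}\mathcal L^nh. \tag{6}$$

## 3. Kinematics and weights

Periodicity of $\xi,\omega$ gives $Q(t+T)=Q(T)Q(t)$ and $\Phi_{t+T}=\Phi_T\circ\Phi_t$.

**Lemma 1.** *Let $m\in L^1_{\rm loc}(\mathbb R)$ satisfy $m(t+T)=Q(T)m(t)$, and put $\bar m=T^{-1}\Pi\int_0^Tm$. Then $\int_0^t(m-\bar m)$ is bounded on $\mathbb R$. In particular $M:=\sup_t|X(t)-t\zeta|<\infty$. Moreover, for some $c\in\mathbb R^3$,*
$$\Phi_T(c+z)=c+T\zeta+Q(T)z,\qquad Q(T)\zeta=\zeta. \tag{7}$$

*Proof.* The range of $\mathrm{Id}-Q(T)$ is $\ker\Pi$, so $\int_0^T(m-\bar m)=c-Q(T)c$ for some $c$. Telescoping gives $\int_0^{nT}(m-\bar m)=c-Q(T)^nc$ for $n\in\mathbb Z$. This is bounded, and $|m|$ is periodic. Taking $m=Q\xi$ gives the remaining claims; (7) is Chasles' theorem. ∎

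For $h,Z\ge0$ on $\mathbb R^3\times\mathbb R$ define, in inertial coordinates,
$$Ih(t)=\int_0^\infty k_4(s)*h(t-s)\,ds,\qquad K(Z)=\int_0^\infty\sup_t\|k_4(s)*Z(t)\|_\infty\,ds .$$

**Lemma 2.**

(i) *With absolute constants,*
$$W_4\le W\le2,\qquad W^2\le12W_4,\qquad IW_4\le CW,\qquad \|W_4(t)\|_2\le C,$$
*and $\|W(t)v\|_2\le C\|\nabla v\|_2$ for $v\in\mathcal V$. Also $W\ge C(R,\sup|\xi|)^{-1}$ for $|x|\le R$.*

(ii) *$IZ\le K(Z)$ and $I(ZW)\le CK(Z)W$.*

(iii) *$W\asymp1/w$, with constants depending only on upper bounds for $M$ and $|\zeta|$. If $\zeta\ne0$, then for $j\ge3$, $r>1$ and $R\geq1$,*
$$W_j\asymp w^{-(j-1)/2},\qquad IW_5\le Cw^{-3/2}\log(2+|x|),\qquad\int_{R<|x|<2R}W^r\,dx\le CR^{2-r}.$$

*Proof.* (i) Since $\rho\ge\sqrt{1+s}$, we have $W_4\le W\le2$. The lower bound comes from integrating over $0<s<1$. For any $r>0$, splitting according to $\rho\le r$ or $\rho>r$ gives
$$W\le rW_4+\int_0^\infty\max(r,\sqrt s)^{-3}ds=rW_4+3/r .$$
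Optimizing in $r$ gives $W^2\le12W_4$.

Minkowski's inequality gives $\|W_4\|_2\le C\int_0^\infty(1+s)^{-5/4}ds$. The part of $W$ coming from $s>\tau$ is at most $2\tau^{-1/2}$, and the rest has $L^2$ norm at most $C\tau^{1/4}$. Hence $|\{W(t)>4\tau^{-1/2}\}|\le C\tau^{3/2}$, that is, $\|W(t)\|_{L^{3,\infty}}\le C$. The bound for $Wv$ follows from $\dot H^1\subset L^{6,2}$.

For points $P=(y,t)$, use the metric $d(P,P')=(|y-y'|^2+|t-t'|)^{1/2}$, whose balls have measure $Cr^5$. With $\langle r\rangle=(1+r^2)^{1/2}$ and $P_\tau=(X(\tau),\tau)$,
$$W_j(P)=\int_{-\infty}^t\langle d(P,P_\tau)\rangle^{-j}d\tau,\qquad Ih(P)=\int_{t'<t}d(P,P')^{-4}h(P')\,dP' .$$
Write $d=d(P,P_\tau)$, $d_1=d(P,P')$ and $d_2=d(P',P_\tau)$. Split the integration into the regions $d_1\le d/2$, $d_2\le d/2$, and the rest, where $d_1\asymp d_2$. This gives
$$\int d_1^{-4}\langle d_2\rangle^{-4}dP'\le C\langle d\rangle^{-3},\qquad\int d_1^{-4}\langle d_2\rangle^{-5}dP'\le C\langle d\rangle^{-4}\log(e\langle d\rangle). \tag{8}$$
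Integrating the first inequality over $\tau<t$ gives $IW_4\le CW$.

(ii) The first claim is immediate. For the second we use
$$d_1^{-4}\langle d_2\rangle^{-3}\le C\langle d\rangle^{-3}(d_1^{-4}+d_2^{-4}).$$
This is clear if $d\le1$ or $d_2\ge d/2$. Otherwise $d_1\ge d/2\ge d_2$, and the left side is at most $d_1^{-3}d_2^{-4}$. Multiply by $Z(P')$ and integrate in $P'$ and $\tau$.

(iii) Put $z=Q(t)x$. By Lemma 1, $\rho(s)^2\asymp1+|z+s\zeta|^2+s$. Direct integration gives
$$\int_0^\infty\frac{ds}{(1+|z+s\zeta|^2+s)^{3/2}}=\frac{2}{\langle z\rangle(1+2\zeta\cdot z+2|\zeta|\langle z\rangle)}\asymp\frac1w .$$

Let $\zeta\ne0$ and $\rho_*=\min_s\rho$. Since $\rho$ is uniformly Lipschitz in $s$, we have $\rho_*^{1-j}\le CW_j$. The case $j=3$ gives $w\le C\rho_*^2$. Evaluating $\rho$ at $s=|z|/|\zeta|$ gives $\rho_*^2\le Cw$. Together with $W_j\le\rho_*^{3-j}W$, this proves the estimate for $W_j$.

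By (8), $IW_5\le C\rho_*^{-1}\log(e\rho_*)W$, which is the second estimate. The last follows in polar coordinates. ∎

## 4. The linear problem

In this section $v$ is a periodic solution, against solenoidal test fields, of
$$\mathcal Dv-\Delta v+\nabla p=f,\qquad v(t)\in\mathcal V. \tag{9}$$
The pressure is normalized to have zero mean on $\Omega_{R_0}$. A weak solution of (1) gives a solution of (9) with $f=f_*-u\cdot\nabla u$, and $f\in L^{3/2}(L^{9/8}+L^2)$ by (5).

**Lemma 3 (regularity up to the body).** *Let $1<s<\infty$, $1<q\le2$ and $R\ge R_0$. If $v\in L^s(\mathcal V)$ and $f\in L^s(L^q+L^2)$, then*
$$\|\partial_tv\|_{L^sL^q(\Omega_R)}+\|v\|_{L^sW^{2,q}(\Omega_R)}+\|p\|_{L^sW^{1,q}(\Omega_R)}\le C\big(\|\nabla v\|_{L^sL^2}+\|f\|_{L^s(L^q+L^2)}\big).$$
*The constant depends on the motion only through an upper bound for $|\xi|+|\omega|$.*

*Proof.* Write $\partial_tv-\Delta v+\nabla p=h$ with $h=f+V\cdot\nabla v-\omega\times v$, and put
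$$A(t)=\|\nabla v\|_2+\|h\|_{L^q(\Omega_{4R})}+\big\||x|^{-3}h\big\|_{L^1(|x|>4R)} .$$
By Hölder's inequality, it suffices to bound the left side by $C\|A\|_{L^s}$. This is a statement about an autonomous equation, so we may mollify $v$ and $h$ in time and take weak limits at the end. After mollification, steady regularity (T3) makes all local norms below finite.

Let $\varphi\in C_c^\infty(\Omega_{2R})$ with $\|\varphi\|_{W^{1,q'}}=1$. Let $\psi=\varphi-\nabla\eta$ be its Helmholtz projection in $L^2(\Omega)$, so $\Delta\eta=\operatorname{div}\varphi$ and $\partial_n\eta=0$. Regularity for the Neumann problem gives $\|\psi\|_{W^{1,q'}(\Omega_{4R})}\le C$. Outside $B_{2R}$, the function $\eta$ is harmonic and has zero flux. After subtracting a constant, $|\nabla^j\eta|\le C|x|^{-2-j}$ for $|x|\ge3R$. In particular $\int\partial_tv\cdot\nabla\eta=0$.

In that region $\psi$ has the vector potential $x\times\int_1^\infty\theta\psi(\theta x)\,d\theta=O(|x|^{-2})$. Cut off this potential at a large radius and multiply the equation by the resulting field. The field is solenoidal and tangent to $\partial\Omega$, so the pressure drops out. By dominated convergence,
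$$\int\partial_tv\cdot\varphi=-\int\nabla v:\nabla\psi+\int_{\partial\Omega}\partial_nv\cdot\psi+\int h\cdot\psi .$$
This identity, the equation and Nečas' inequality give
$$\|\partial_tv\|_{W^{-1,q}(\Omega_{2R})}+\|p\|_{L^q(\Omega_{2R})}\le C\big(A+\|\nabla v\|_{L^q(\partial\Omega)}\big). \tag{10}$$

The pair $(Sv,\chi p)$ solves the Stokes problem in $\Omega_{2R}$ with zero boundary values and force
$$\chi h-2\nabla\chi\cdot\nabla v-v\Delta\chi+p\nabla\chi-\mathrm{Bog}(\partial_tv\cdot\nabla\chi)+\Delta\mathrm{Bog}(v\cdot\nabla\chi).$$
By (T2), the $L^q$ norm of this force is bounded by the right side of (10). Apply (T3) on $(-T,T)$, after multiplying by a function of $t$ that vanishes at $-T$ and equals $1$ on $[0,T]$. The left side of the lemma is then at most
$$C\big(\|A\|_{L^s}+\|\nabla v\|_{L^sL^q(\partial\Omega)}\big).$$
The last term is absorbed using $\|\nabla v\|_{L^q(\partial\Omega)}\le\epsilon\|v\|_{W^{2,q}(\Omega_R)}+C_\epsilon\|\nabla v\|_2$. ∎

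**Lemma 4 (pressure at infinity).** *Let $v\in\mathcal E$, $1\le s\le2$ and $p\in L^s(L^1_{\rm loc})$. Suppose $f=\operatorname{div}F$ for $|x|>R_0$, with $F\in L^s(Y)$, where $Y$ is $L^2$, $L^3$ or $L^{3/2}+L^3$. Then on each bounded time interval $J$, for large $|y|$,*
$$p=a_0(t)+\frac{a_1(t)}{|y-c-t\zeta|}+p_1,\qquad a_0,a_1\in L^s(J),\quad p_1\in L^s(J;Y).$$

*Proof.* For large $R$, let $P=\Delta^{-1}\operatorname{div}\operatorname{div}(1_{|y|>R}\hat F)$. It belongs to $L^s(J;Y)$ by the Calderón–Zygmund theorem. For almost every $t$, $H=p-P$ is harmonic in $|y|>R$.

Let $\eta\in C_c^\infty(J)$. By the equation, the harmonic field $\int\eta\nabla H\,dt$ is a finite sum of derivatives of functions in Lebesgue spaces with finite exponents. By the mean value property it tends to zero at infinity. Hence, for almost every $t$, the spherical harmonic expansion of $H(t)$ has no growing terms:
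$$H=a_0+a_1|y|^{-1}+O(a_2|y|^{-2}),\qquad |a_i(t)|\le C\|H(t)\|_{L^1(2R<|y|<3R)} .$$
Moving the pole to $c+t\zeta$ produces another error of order $|y|^{-2}$, and $|y|^{-2}\in Y$ near infinity. ∎

**Lemma 5 (representation).** *Let $v\in\mathcal E$, $f\in L^{3/2}(L^{9/8}+L^2)$ and $R\ge R_0$. Suppose $f=f_0+\operatorname{div}G$, where $f_0\in L^1L^1$ vanishes for $|x|>2R$ and $G\in L^\infty(L^3\cap L^\infty)$ vanishes for $|x|<R$. Define the measure*
$$g(t)=f_0\,dx+(\partial_nv-pn)\,dS|_{\partial\Omega}.$$
*Then, for $|x|>3R$,*
$$\hat v(t)=\int_0^\infty\Gamma(s)*\hat g(t-s)\,ds+\lim_{\tau\to\infty}\int_0^\tau\nabla\Gamma(s)*\hat G(t-s)\,ds. \tag{11}$$
*Moreover, every periodic family of measures $g$ supported in $|x|\le2R$ satisfies, for $|x|>3R$,*
$$\int_0^\infty k_3(s)*|\hat g|(t-s)\,ds\le C(R,T,\sup|\xi|)\,W\int_0^T\|g(\tau)\|\,d\tau, \tag{12}$$
*where $\|g\|$ is the total variation.*

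*Proof.* If $y'\in\operatorname{supp}\hat g(t-s)$, then
$$|y-y'|\ge R-s\sup|\xi|,\qquad |y-X(t-s)|\le|y-y'|+2R.$$
Hence $k_3(y-y',s)\le C\rho(s)^{-3}$. Since $\rho\ge1$ is Lipschitz, its values on any interval of length $T$ are comparable. Summing over periods gives (12).

By Lemma 3, the measure $g$ in the statement has $\|g\|\in L^1(0,T)$. The extensions of $v,p$ by zero satisfy
$$\partial_t\hat v-\Delta\hat v+\nabla p=\hat g+\operatorname{div}\hat G,\qquad\operatorname{div}\hat v=0\qquad\text{in }\mathbb R^3\times\mathbb R .$$
Test on $(t-\tau,t)$ with $e^{(t-t')\Delta}\operatorname{curl}a$, where $a\in C_c^\infty$. This is justified by cutting off the rapidly decreasing vector potential. We obtain Duhamel's formula up to a curl-free, divergence-free field in $L^2+L^6$, and such a field is zero. Finally, $\|e^{\tau\Delta}\hat v(t-\tau)\|_\infty\to0$ as $\tau\to\infty$, because $v\in L^\infty(L^2+L^6)$. ∎

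Fix a smooth function $\theta$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. Put $\theta_R=\theta(|y-c-t\zeta|/R)$. By (7), this cutoff is periodic.

**Lemma 6 (cross identity).** *Let $v,v'\in\mathcal E$ solve (9) with forces $f\in L^2L^2$ and $f'\in L^{3/2}(L^{9/8}+L^2)$. For $|x|>R_0$, suppose $f=\operatorname{div}F$ and $f'=\operatorname{div}F'$, with $F\in L^2L^2$ and $F'\in L^1L^3$. If $|v|\le CW$, then*
$$2[\nabla v:\nabla v']=\lim_{R\to\infty}[\theta_R(f\cdot v'+f'\cdot v)].$$

*Proof.* Multiply the two equations by $\theta_Rv'$ and $\theta_Rv$ respectively, add, and integrate over a period. Lemma 3 and the boundedness of $v$ justify this. The error terms are supported in $A_R=\{R\le|y-c-t\zeta|\le2R\}$, and we show that each tends to zero.

* The viscous errors are bounded by $[(|\nabla v||v'|+|\nabla v'||v|)|\nabla\theta_R|]$. This tends to zero because $\|\nabla\theta_R\|_3\le C$.
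* The inertial time derivative of $\theta_R$ is $O(|\zeta|/R)$. Its contribution is zero if $\zeta=0$. Otherwise, by Lemma 2(iii), it is at most $CR^{-1}\sup_t\|W\|_{L^{6/5}(A_R)}\|v'\|_{L^1L^6}\le CR^{-1/3}$.
* For the pressures we use Lemma 4. The terms with $a_0,a_1$ contribute nothing, because $v$ and $v'$ have zero flux through spheres. Since $\|v\nabla\theta_R\|_{3/2}\le C$, the remaining terms are at most $C\|p_1'\|_{L^1L^3(A_R)}+C\|p_1\|_{L^2L^2(A_R)}\|v'\|_{L^2L^6}\to0$. ∎

## 5. Proof of Theorem 1(a)

Choose $\tilde u$ as in (T5). Let $J_\epsilon$ denote spatial mollification of the extension by zero. In $\Omega_k$, $k>2R_0$, consider Leray's regularization
$$\mathcal Dv-\Delta v+\nabla p=f_*-(J_\epsilon v+\tilde u)\cdot\nabla v-(v+\tilde u)\cdot\nabla\tilde u, \tag{13}$$
with $\operatorname{div}v=0$ and zero boundary values.

The transport and rotation terms are skew-symmetric, and $\mathcal B\in L^\infty L^2$. So the Galerkin approximations satisfy
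$$\frac d{dt}\|v\|_2^2+\frac12\|\nabla v\|_2^2\le C.$$
As in [GS], Poincaré's inequality and Brouwer's theorem give periodic Galerkin solutions. Their limit is a periodic solution $v\in L^2H^1_{0,\sigma}$ of (13) with $\partial_tv\in L^2((H^1_{0,\sigma})^*)$. It satisfies (2) with equality, and $\|\nabla v\|_{L^2L^2}\le C$. In this section all constants are independent of $k$ and $\epsilon$.

**A bound in $\mathcal E$.** Choose $t_0$ with $\|\nabla v(t_0)\|_2\le C$. With $S$ taken at radius $R_0$, define
$$a_0=v(t_0)-Sv(t_0),\qquad O(t)=Q(t_0)^\top Q(t),\qquad a(x,t)=O(t)^\top a_0(O(t)x).$$
The field $a_0$ is supported in the shell $R_0\le|x|\le k$, which is rotation invariant. Hence $a(t)\in H^1_{0,\sigma}(\Omega_k)$. Moreover,
$$\|\nabla a(t)\|_2\le C,\qquad\mathcal Da=-\xi\cdot\nabla a .$$

Put $z=v-a$ and $\gamma=1+\|\nabla v\|_2$. Then $\|z(t_0)\|_2\le C$ and $\|\nabla z\|_2\le C\gamma$. Test (13) with $z$. The convective term satisfies
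$$|((J_\epsilon v+\tilde u)\cdot\nabla v,z)|=|((J_\epsilon v+\tilde u)\cdot\nabla a,z)|\le C\gamma\|z\|_3\le C\gamma(\|z\|_2+\gamma).$$
Also $|(\mathcal Da,z)|\le C\|z\|_2$, and the viscous and remaining force terms are at most $C\gamma^2$. Therefore
$$\frac d{dt}\|z\|_2^2\le C(\gamma^2+\|z\|_2^2).$$
Gronwall's lemma bounds $\|z\|_2$ on $[t_0,t_0+T]$. So $v=z+a$ is bounded in $\mathcal E$.

**Compactness.** For all $R,\delta>0$ there are finitely many solenoidal $\varphi_j\in C_c^\infty(\Omega)$ such that
$$\|v\|_{L^2(\Omega_R)}\le\delta\|\nabla v\|_2+\sum_j|(v,\varphi_j)|\qquad(v\in\mathcal V).$$
Otherwise Rellich's theorem would give a nonzero $v\in\mathcal V$ orthogonal to all solenoidal test fields. Its extension by zero would be curl-free, divergence-free and in $L^6(\mathbb R^3)$, which is impossible.

By (13), each $(v,\varphi_j)$ is bounded in $W^{1,2}(0,T)$ for large $k$. So subsequences converge strongly in $L^2L^2(\Omega_R)$ for every $R$, and by (5) in $L^3_{\rm loc}$.

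**The limits.** First let $k\to\infty$. We obtain solutions $v_\epsilon$ of (13) in $\Omega$ that satisfy (2) and are bounded in $\mathcal E$.

For fixed $\epsilon$, the field $J_\epsilon v_\epsilon$ is bounded, so the right side of (13) lies in $L^2L^2$. Lemma 3 with $s=q=2$ shows that $u_\epsilon=v_\epsilon+\tilde u$ is locally a strong solution of
$$\mathcal Du_\epsilon+(J_\epsilon v_\epsilon+\tilde u)\cdot\nabla u_\epsilon-\Delta u_\epsilon+\nabla p_\epsilon=b+(J_\epsilon v_\epsilon-v_\epsilon)\cdot\nabla\tilde u .$$
It therefore satisfies the corresponding local energy equality. By (5) and Lemma 3 with $(s,q)=(\frac32,\frac98)$, the pressures $p_\epsilon$ are bounded in $L^{3/2}_{\rm loc}$.

Now let $\epsilon\to0$ along a subsequence. By the same compactness argument, $v_\epsilon$ and $J_\epsilon v_\epsilon$ converge strongly in $L^3_{\rm loc}$ to the same limit, while $p_\epsilon$ and $\nabla v_\epsilon$ converge weakly. The limit is a weak solution, and lower semicontinuity gives (2) and (3). ∎

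## 6. Proof of Theorem 1(b)

Let $u$ be any suitable weak solution.

**Step 1: $u$ tends to zero uniformly.** By (5), $\mathcal B-u\otimes u\in L^{3/2}(L^{3/2}+L^3)$, so Lemma 4 applies with $s=\frac32$. Fix $r>0$ and consider the inertial cylinders $B_r(y_0)\times(t_0-r^2,t_0)$, with $t_0\in[0,T]$. On these cylinders,
$$\|\hat u\|_3+\|p-a_0\|_{3/2}+\|\hat b\|_3\to0\qquad\text{as }|y_0|\to\infty,$$
uniformly in $t_0$. After scaling, (T4) gives $|\hat u|\le C_*/r$ on the cylinders of half the radius, once $|y_0|$ is large. Since $r$ is arbitrary,
$$\delta_R:=\|u\|_{L^\infty L^\infty(|x|>R)}+\|\nabla u\|_{L^2L^2(|x|>R)}\to0\qquad(R\to\infty).$$

For large $R$ put
$$Z=|u|1_{|x|>R},\qquad N=|\nabla u|1_{|x|>R}.$$
Then $Z\in L^\infty(L^6\cap L^\infty)$. Let $0\le\psi(x)\le1$ be smooth, equal to $0$ for $|x|\le R$ and to $1$ for $|x|\ge2R$. Apply Lemma 5 with
$$G=\psi(\mathcal B-u\otimes u). \tag{14}$$
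The terms containing $g$ and $\mathcal B$ are bounded by $C_RW$, by (12) and $IW_4\le CW$. We also have $Z\le C_RW$ on $|x|\le3R$. Thus
$$Z\le C_RW+C\,I(Z^2). \tag{15}$$
Here and below, $C$ does not depend on $R$. At this stage $I(Z^2)$ could be infinite.

**Step 2: $Z\in L^\infty L^{5/2}$.** In (11), for $s>T$, move the derivative from $\Gamma$ to the nonlinear term, using
$$\operatorname{div}(\psi u\otimes u)=\psi u\cdot\nabla u+(u\cdot\nabla\psi)u.$$
The last term is covered by (12). We obtain $Z\le C_RW+\mathcal LZ$, where
$$\mathcal Lh(t)=C\delta_R\int_0^Tk_4(s)*h(t-s)\,ds+C\int_T^\infty k_3(s)*(Nh)(t-s)\,ds .$$

We claim that, for periodic $f\ge0$, $2<r<\infty$ and $\frac1q=\frac1r+\frac12$,
$$\sup_t\Big\|\int_T^\infty k_3(s)*f(t-s)\,ds\Big\|_r\le C\|f\|_{L^1L^q}. \tag{16}$$
Choose inertial coordinates $y=(y_1,y')$ in which $\zeta=\lambda e_1$ with $\lambda>0$. By (7), $\Phi_T$ maps the plane $y_1=a$ isometrically onto the plane $y_1=a+\lambda T$. Hence
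$$\phi(a,t)=\|f(a+\lambda t,\cdot,t)\|_{L^q(\mathbb R^2)}$$
is $T$-periodic in $t$, whatever the rotation $Q(T)$ is.

We have $\|k_3(y_1,\cdot,s)\|_{L^2(\mathbb R^2)}=C(y_1^2+s)^{-1}$. By Young's inequality in $y'$, the $L^r$ norm of the integral in (16) over the plane $y_1=a+\lambda t$ is at most
$$C\int_T^\infty\!\!\int_{\mathbb R}\frac{\phi(a',t-s)}{(a-a'+\lambda s)^2+s}\,da'\,ds\le C\int_{\mathbb R}\kappa(a-a')\int_0^T\phi(a',\tau)\,d\tau\,da',$$
where
$$\kappa(a)=\int_0^\infty\frac{ds}{1+(a+\lambda s)^2+s}.$$
The inequality holds because the kernel has comparable values on each interval $nT\le s\le(n+1)T$, $n\ge1$. Splitting at $s=|a|/(2\lambda)$ gives $\kappa(a)\le C|a|^{-1/2}$. The one-dimensional Hardy–Littlewood–Sobolev inequality now proves (16).

Since $\|k_4(s)\|_1=Cs^{-1/2}$, (16) and Hölder's inequality show that $\mathcal L$ has norm at most $C_r\delta_R$ on the periodic space $L^\infty L^r$. Choose $R$ so that this is at most $\frac12$ for both $r=6$ and $r=\frac52$. By (6) in $L^\infty L^6$,
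$$Z\le C_R\sum_n\mathcal L^nW.$$
By Lemma 2(iii), $W\in L^\infty L^{5/2}$, so the series converges in that space.

**Step 3: the pointwise bound.** The function $Z$ decreases as $R$ increases, so its $L^\infty L^{5/2}$ norm stays bounded. Since $\|k_4(s)\|_{5/3}=Cs^{-11/10}$,
$$K(Z)\le C\int_0^\infty\min(\delta_Rs^{-1/2},s^{-11/10})\,ds\to0\qquad(R\to\infty).$$
Let $\mathcal Mh=C\,I(Zh)$, with the constant from (15). By Lemma 2(ii), for large $R$ this operator has norm at most $\frac12$ on $L^\infty$ and satisfies $\mathcal MW\le\frac12W$. Then (15) and (6) give $Z\le2C_RW$. Since $W\asymp1/w$, the proof is complete. ∎

## 7. Proof of Theorem 2(a) and (b)

Assume $\mu\le1$. The constants in the estimates of this section depend only on $\Omega$ and $T$.

**Proposition 7.** *Let $f$ be periodic, with $f=\operatorname{div}F$ for $|x|>R_0$ and*
$$\|f\|_*:=\|f\|_{L^\infty L^2}+\|F/W_4\|_{L^\infty(|x|>R_0)}<\infty .$$
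*Then (9) has exactly one solution $v=:\mathcal Sf$ in $\mathcal E$ with $v/W$ bounded. It satisfies*
$$\|v/W\|_\infty+\|\nabla v\|_{L^\infty L^2}+\|(\nabla^2v,\mathcal Dv,\nabla p)\|_{L^2L^2}\le C\|f\|_* .$$

*Proof.* Uniqueness follows from Lemma 6, with $v=v'$ the difference of two solutions.

For existence, normalize $\|f\|_*=1$. Write $f=f_0+\operatorname{div}G$ with $G=\psi F$, where $\psi$ is the cutoff in (14) at radius $R_0$. Then $f_0$ is supported in $|x|\le2R_0$, and both $f_0$ and $G$ are bounded in $L^\infty L^2$. The construction of Section 5, with the right side of (13) replaced by $f$, gives a solution with $\|v\|_{\mathcal E}\le C$.

By Lemma 3 with $s=q=2$, the field $Sv$ is bounded in $W^{1,2}L^2\cap L^2H^2\subset L^\infty H^1$. The same lemma shows that $z=v-Sv$, extended by zero, satisfies
$$\partial_t\hat z-\Delta\hat z+\nabla((1-\chi)p)=\hat h\quad\text{in }\mathbb R^3,\qquad\|h\|_{L^2L^2}\le C .$$
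Apply Duhamel's formula from a time $t_0$ with $\|\nabla z(t_0)\|_2\le C$. The $\dot H^1$ estimate for the heat equation bounds $\nabla z$ in $L^\infty L^2$, and $\nabla^2z$ and $\mathcal Dz$ in $L^2L^2$. The equation then bounds $\nabla p$.

It remains to bound $v/W$. We can now apply Lemma 3 with $(s,q)=(6,2)$. On $\Omega_{3R_0}$ we have
$$W^{1,6}L^2\cap L^6H^2\subset L^\infty B^{5/3}_{2,6}\subset L^\infty L^\infty,$$
so $|v|\le CW$ there. For $|x|>3R_0$, Lemmas 3, 5 and 2(i) give $|v|\le CW+C\,IW_4\le CW$. ∎

**Existence.** Let $\mathcal X$ be the Banach space of periodic solenoidal fields with norm $\|u/W\|_\infty+\|\nabla u\|_{L^\infty L^2}$. Since $W\le2$ and $W^2\le12W_4$,
$$\|u_1\cdot\nabla u_2\|_*\le C\|u_1\|_{\mathcal X}\|u_2\|_{\mathcal X}.$$
Fix the fields $\phi_i$ in the extension, depending only on $\Omega$. Then $\|\tilde u\|_{\mathcal X}+\|f_*\|_*\le C\mu$. For small $\mu$, the map
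$$u\mapsto\tilde u+\mathcal S(f_*-u\cdot\nabla u)$$
is therefore a contraction of a ball of radius $C\mu$ in $\mathcal X$. By Proposition 7, its fixed point satisfies (a).

**Uniqueness.** Let $u=v+\tilde u$ be a weak solution with $u/W$ bounded. Let $u'=v'+\tilde u$ be any weak solution, written with the same arbitrary extension. Lemma 6 applies with $F=\mathcal B-u\otimes u$ and $F'=\mathcal B-u'\otimes u'$, and gives
$$2[\nabla v:\nabla v']=\langle f_*,v+v'\rangle-\beta(u,u,v')-\beta(u',u',v). \tag{17}$$
These trilinear terms, and those below, converge absolutely by the Hardy inequality in Lemma 2(i).

Put $z=u'-u$. Integration by parts gives
$$\beta(u',v,v)=\beta(u,v,v)=0,\qquad\beta(u,u,z)=-\beta(u,z,u).$$
The cutoff errors at radius $R$ are $O(R^{-1/2})$, because $u=O(|x|^{-1})$ and $u,u'\in L^2L^6$.

Taking $u'=u$ in (17) shows that every weak solution with $u/W$ bounded satisfies (2) with equality, for every extension. It therefore suffices to prove the first claim in (b).

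Let $u$ be the solution from (a), and let $u'$ satisfy (2). Add the two energy relations and subtract (17):
$$[|\nabla z|^2]\le\big(\beta(u',u',v)-\beta(u',\tilde u,v')\big)+\big(\beta(u,u,v')-\beta(u,\tilde u,v)\big).$$
The first bracket equals $\beta(u',z,v)-\beta(u',\tilde u,z)=\beta(u',z,u)$. The second equals $\beta(u,u,z)=-\beta(u,z,u)$. Hence
$$[|\nabla z|^2]\le\beta(z,z,u)\le C\mu\,[W|z||\nabla z|]\le C\mu\,[|\nabla z|^2].$$
For small $\mu$ this forces $z=0$. ∎

## 8. The leading terms

Let $u$ be a weak solution with $|u|\le CW$ for $|x|>R$. Use (11) with $G$ as in (14). The last integral in (11) now converges absolutely, since $|G|\le CW_4$. Put $z=Q(t)x$. We first show that, for large $|x|$,
$$\hat u(y,t)=E_\zeta(z)\mathbf F+\int_0^\infty\nabla\Gamma(s)*\hat G(t-s)\,ds+O(W_4). \tag{18}$$

Here
$$f_0=\operatorname{div}\big((1-\psi)(\mathcal B-u\otimes u)\big)-\mathcal D\tilde u+\Delta\tilde u.$$
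Let $\ell=\int_\Omega\tilde u$. When we integrate $f_0$, the two boundary terms containing $V(V\cdot n)$ cancel. Thus $\int dg=\sigma-\ell'-\omega\times\ell$, and
$$m(t):=\int d\hat g(t)=Q\sigma-(Q\ell)' .$$
By Lemma 1, $m-\mathbf F$ has a bounded primitive.

On the support of $\hat g(t-s)$ we have $y-y'=z+s\zeta+O(1)$. Also $\min_s\rho(s)\to\infty$ as $|x|\to\infty$. The mean value theorem and (T1), summed over periods as in (12), give
$$\int_0^\infty\Gamma(s)*\hat g(t-s)\,ds=\int_0^\infty\Gamma(z+s\zeta,s)\,m(t-s)\,ds+O(W_4).$$
Integrate the contribution of $m-\mathbf F$ by parts, using the bounded primitive that vanishes at $s=0$. Since $|\frac d{ds}\Gamma(z+s\zeta,s)|\le C\rho^{-4}$, this contribution is $O(W_4)$. This proves (18).

**Proof of Theorems 1(c) and 2(c).** Here $|G|\le Cw^{-2}\le CW_5$. By Lemma 2(iii), the last two terms in (18) are bounded by
$$C(IW_5+W_4)\le Cw^{-3/2}\log(2+|x|). \qquad∎$$

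**Proof of Theorem 2(d).** Part (a) and the trace theorem give $|\mathbf F|\le C\mu$. The Landau solution $L=L_{\mathbf F}$ is solenoidal, homogeneous of degree $-1$, smooth away from $0$, and solves
$$-\Delta L+\operatorname{div}(L\otimes L)+\nabla\pi=\mathbf F\delta_0 .$$
For small $\mathbf F$ it satisfies $|L|\le C|\mathbf F|/|y|$ [KS]. By Liouville's theorem for the Stokes system,
$$L=E_0\mathbf F-\int_0^\infty\nabla\Gamma(s)*(L\otimes L)\,ds. \tag{19}$$

Since $\zeta=0$, we have $|X|\le M$. Hence $W\le4/|y|$ and $W_4\le4/|y|^2$ for $|y|\ge2M$. In that region $|\hat u|\le C\mu/|y|$, with $C=C(\Omega,T)$.

On functions independent of time, $I$ is convolution with $|y|^{-2}$. Therefore
$$I(|y|^{-1-\nu})=C_\nu|y|^{-\nu}\qquad(0<\nu<2). \tag{20}$$

Take $R_1$ large and put $Z=|\hat u-L|1_{|y|>R_1}$. Subtract (19) from (18). The following terms are $O(|y|^{-2})$: the difference $E_0(z)-E_0(y)$, the error $W_4$, and the contribution of the region $|y'|\le R_1$ to the integrals. By (20), the contribution of $\mathcal B$ is $O(|y|^{-\alpha})$. Thus
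$$Z\le C'|y|^{-\alpha}+C\mu\,I(|y|^{-1}Z),$$
where $C=C(\Omega,T)$ and $C'<\infty$.

By (20), for $\mu\le\mu_1(\Omega,T,\alpha)$ the operator $h\mapsto C\mu I(|y|^{-1}h)$ has norm at most $\frac12$ for both norms $\sup|y||h|$ and $\sup|y|^\alpha|h|$. Since $|y|Z$ is bounded, (6) gives $Z\le2C'|y|^{-\alpha}$. Finally, $L(y)=L(z)+O(|x|^{-2})$. ∎
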